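\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp bounds for sums of an even number of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{2k}(n)$ be the difference between the number of representations of
$n$ as a sum of $2k$ squares and the singular series. For even $k$, Rouse
proved the optimal bound
$|R_{2k}(n)| \leq R_{2k}(1) d(n) n^{\frac{k-1}{2}}$ under the hypothesis
that $k/2$ or $n$ is odd. We remove this hypothesis. For odd $k$, we prove
the same bound when $n \not\equiv 1 \pmod{4}$, and we prove it for all $n$
after adding $140 k^{3} 2^{-k}$ to the constant. Thus the optimal constant
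is determined exactly for every even $k$, and up to an exponentially small
error for every odd $k$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $r_{s}(n)$ count the vectors in $\Z^{s}$ of squared length $n$. In the
1916 paper that introduced the function $\tau(n)$, Ramanujan \cite{Ram}
wrote $r_{2k}(n)$ as a divisor sum plus a remainder of smaller order,
\[
  r_{2k}(n) = \rho_{2k}(n) + R_{2k}(n).
\]
For $24$ squares, he found that
\begin{equation}
\label{ram}
  R_{24}(n) = \frac{128}{691}
  \left( (-1)^{n-1} 259\, \tau(n) - 512\, \tau(n/2) \right),
\end{equation}
where $\tau(n/2) = 0$ for odd $n$. The divisor sum $\rho_{2k}(n)$ is the
singular series of the circle method (see Mordell \cite{Mordell} and Hardy
\cite{Hardy}). The remainder vanishes identically precisely when
$k \leq 4$ (see Rankin \cite{Rankin}), and so we assume throughout that
$k \geq 5$ is an integer. Let $d(n)$ be the number of divisors of $n$. By
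Deligne's theorem \cite{Del}, the quantity
\[
  C_{k} = \sup_{n \geq 1} \frac{|R_{2k}(n)|}{d(n) n^{\frac{k-1}{2}}}
\]
is finite. We are concerned with its value.

Taking $n = 1$ shows that $C_{k} \geq R_{2k}(1)$. In terms of the Bernoulli
numbers $B_{j}$ and the Euler numbers $E_{j}$,
\[
  R_{2k}(1) = \begin{cases}
  4k - \dfrac{2k}{(2^{k}-1)|B_{k}|} & \text{ if $k$ is even,}\\[12pt]
  4k - \dfrac{4\big(2^{k-1} + (-1)^{\frac{k-1}{2}}\big)}{|E_{k-1}|}
  & \text{ if $k$ is odd.}
  \end{cases}
\]
Rouse \cite{Rouse} proved that
\begin{equation}
\label{sharp}
  |R_{2k}(n)| \leq R_{2k}(1)\, d(n) n^{\frac{k-1}{2}}
\end{equation}
if $k \equiv 2 \pmod{4}$, and also if $4 \mid k$ and $n$ is odd. He left
open the case that $4 \mid k$ and $n$ is even, and the case that $k$ is
odd. Explicit versions of Deligne's bound for general cusp forms have been
given by Jenkins and Rouse \cite{JR} in level $1$, by Jenkins and Pratt
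\cite{JP} in level $2$, and by Schulze-Pillot and Yenirce \cite{SPY} in any
level. These general estimates do not give optimal constants, and we know
of no later work on the cases left open in \cite{Rouse}. We treat both of
them.

\begin{thm}
\label{main}
Let $k \geq 5$ and $n \geq 1$ be integers.
\begin{enumerate}
\item If $k$ is even, then \eqref{sharp} holds.
\item If $k$ is odd, and either $n \not\equiv 1 \pmod{4}$ or $k \leq 15$,
then \eqref{sharp} holds.
\item In all cases,
\[
  |R_{2k}(n)| \leq \left(R_{2k}(1) + \frac{140 k^{3}}{2^{k}}\right)
  d(n) n^{\frac{k-1}{2}}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
It follows that $C_{k} = R_{2k}(1)$ for every even $k$, and that
$0 \leq C_{k} - R_{2k}(1) \leq 140 k^{3} 2^{-k}$ for every odd $k$.
Together with the data for $k = 17$ in Table~\ref{tab}, this gives the
simple bound $|R_{s}(n)| \leq (2s+2) d(n) n^{\frac{s}{4} - \frac{1}{2}}$
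for all even $s$ and all $n \geq 1$.
\end{rem}

Put $q = e^{2 \pi i z}$ and $F(z) = \sum_{n \geq 1} R_{2k}(n) q^{n}$. For
even $k$, Rouse showed that the newforms occur in $F$ with non-negative
coefficients. For odd $k$ we have
\begin{equation}
\label{decomp}
  F = \sum_{g} c_{g}\, g,
\end{equation}
where $g = \sum a_{g}(n) q^{n}$ runs over the newforms of weight $k$ and
level $4$ with non-trivial character. The $c_{g}$ are now complex, and
Rouse observed that positivity breaks down at $k = 17$. The following
result takes its place.

\begin{thm}
\label{coeffs}
If $k \geq 5$ is odd, then
\begin{gather*}
  \sum_{g} |\Re c_{g}| \leq R_{2k}(1) + \frac{140 k^{3}}{2^{k}},\\
  \sum_{g} |\Im c_{g}| \leq R_{2k}(1), \qquad
  \sum_{g} |c_{g}| \leq 2 R_{2k}(1).
\end{gather*}
If $k \leq 15$, then $\Re c_{g} > 0$ for every $g$.
\end{thm}

The extra term in part 3 of Theorem~\ref{main} can be dropped whenever all
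of the $\Re c_{g}$ are non-negative. The converse is true if the newforms
satisfy the expected joint Sato-Tate law, and under that hypothesis
\eqref{sharp} is false for sums of $34$ squares (see
Section~\ref{finalsec}). For large $k$, we can locate the newforms with
$\Re c_{g} < 0$. Recall that $|a_{g}(2)| = 2^{\frac{k-1}{2}}$, so that the
conditions below confine the argument of $a_{g}(2)$ to exponentially short
intervals.

\begin{thm}
\label{window}
Let $k$ be odd and sufficiently large.
\begin{enumerate}
\item Suppose that $k \equiv 1 \pmod{4}$. If $\Re c_{g} < 0$, then
$0 < \Re a_{g}(2) < 2k$. Conversely, if $0 < \Re a_{g}(2) \leq 2k-2$, then
$\Re c_{g} < 0$.
\item Suppose that $k \equiv 3 \pmod{4}$. If $\Re c_{g} < 0$, then
$|\Im a_{g}(2)| \ll k^{3} (2/3)^{k/2}$. Moreover,
$C_{k} - R_{2k}(1) \ll k^{5} 3^{-k}$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

When $k \equiv 1 \pmod{4}$, we also show that an exception to
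\eqref{sharp} can only have very large prime factors.

\begin{thm}
\label{baker}
There is an absolute constant $c > 0$ so that \eqref{sharp} holds whenever
$k \equiv 1 \pmod{4}$ and $n$ has a prime factor $p \leq e^{ck/\log k}$.
\end{thm}

We start from Rouse's idea that the Petersson inner product of $F$ with a
cusp form is dominated by the term $r_{2k}(1) q$ of the theta series. He
estimates the other terms for one newform at a time, using Deligne's bound.
We estimate them only once, in the Petersson norm, and find that $F$ is
exponentially close to a multiple of the first Poincar\'e series. We then
pass to sums over newforms by the Cauchy-Schwarz inequality, a standard step
that is also used in \cite{SPY}. For odd $k$, completing a square shows that
the total size of the negative $\Re c_{g}$ is quadratic in the error. For
$4 \mid k$, the same norm estimate controls the oldforms, and there is
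enough cancellation in their coefficients that the equidistribution argument
proposed in \cite[Section 5]{Rouse} is not needed.

Section~\ref{prelim} fixes notation and states the results that we quote.
Section~\ref{lemmas} contains the norm estimate. Theorems~\ref{main} and
\ref{coeffs} are proved in Section~\ref{mainsec}, and
Theorems~\ref{window} and \ref{baker} in Section~\ref{largesec}. In
Section~\ref{finalsec} we explain what is left undecided.

\section{Background}
\label{prelim}

We abbreviate $r_{2k}$, $\rho_{2k}$ and $R_{2k}$ to $r$, $\rho$ and $R$.
Let $\chi$ be the non-trivial character modulo $4$, and let
$S = S_{k}(\Gamma_{0}(4), \chi^{k})$. For $f \in S$ we write
\[
  f = \sum_{n \geq 1} a_{f}(n) q^{n}, \qquad
  \bar{f} = \sum_{n \geq 1} \overline{a_{f}(n)} q^{n}, \qquad
  \lambda_{f}(n) = a_{f}(n) n^{-\frac{k-1}{2}}.
\]
If $g$ is a newform (always normalized by $a_{g}(1) = 1$), then
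$\lambda_{g}$ is multiplicative, and Deligne's bound reads
$|\lambda_{g}(n)| \leq d(n)$.

Let $\theta(z) = \sum_{n \in \Z} q^{n^{2}}$, so that
$\theta^{2k} = \sum r(n) q^{n}$. The $\rho(n)$ are the coefficients of the
Eisenstein component of $\theta^{2k}$, and $F \in S$ is its cuspidal
component. For odd $k$,
\begin{equation}
\label{rhoodd}
  \rho(n) = \frac{4}{|E_{k-1}|} \sum_{d \mid n}
  \left(2^{k-1} \chi(n/d) + \chi(k) \chi(d)\right) d^{k-1}.
\end{equation}
We have $|B_{k}| = 2\, k!\, \zeta(k)/(2\pi)^{k}$ for even $k$, and
$|E_{k-1}| = 2^{k+1} (k-1)!\, L(k,\chi)/\pi^{k}$ for odd $k$. Hence
$0 < \rho(1) < 2 \pi^{k}/(k-1)!$, and in particular
\begin{equation}
\label{Rone}
  4k - 0.001 < R(1) < 4k \quad \text{ for } k \geq 16.
\end{equation}
Counting directly, we find that
\begin{equation}
\label{smallr}
\begin{gathered}
  r(1) = 4k, \qquad r(2) = 4k(2k-1), \qquad
  r(4) = 16 \tbinom{2k}{4} + 4k,\\
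  r(8) = 256 \tbinom{2k}{8} + 160 \tbinom{2k}{5} + 4 \tbinom{2k}{2}.
\end{gathered}
\end{equation}

It is convenient to use the variable $w = 2z = u + iv$, and to normalize
the Petersson inner product by
\[
  \langle f, h \rangle = \frac{1}{4}
  \iint_{\Gamma_{0}(4) \backslash \mathbb{H}}
  f(z) \overline{h(z)}\, v^{k-2} \, du \, dv, \qquad
  \|f\|^{2} = \langle f, f \rangle.
\]
Eisenstein series are orthogonal to cusp forms, and so
$\langle F, f \rangle = \langle \theta^{2k}, f \rangle$ for $f \in S$. The
Fricke operator
\[
  (Wf)(z) = (-2iz)^{-k} f\left(-\frac{1}{4z}\right)
\]
is a unitary involution of $S$. We denote its eigenspaces by $S^{+}$ and
$S^{-}$. Since $W$ fixes $\theta^{2k}$ and preserves the space of Eisenstein
series, we have $F \in S^{+}$.

In the variable $w$, the group generated by $\Gamma_{0}(4)$ and
$z \mapsto -1/(4z)$ is the theta group, which has fundamental domain
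$D = \{ w \in \mathbb{H} : |u| \leq 1, |w| \geq 1 \}$. Let $D_{0}$ be the
part of $D$ with $v \leq 1$, and put
\[
  I_{n} = \int_{1}^{\infty} e^{-2 \pi n v} v^{k-2} \, dv.
\]
Suppose that $f$ is a modular form, $h$ is a cusp form, and both have the
same eigenvalue under $W$. Integrating term by term over $v \geq 1$ gives
\begin{equation}
\label{unfold}
  \langle f, h \rangle = \sum_{n \geq 1} a_{f}(n) \overline{a_{h}(n)} I_{n}
  + \frac{1}{2} \iint_{D_{0}} f(z) \overline{h(z)}\, v^{k-2} \, du \, dv.
\end{equation}

Suppose that $k$ is odd. As $\chi$ is primitive, the newforms of level $4$
are an orthogonal basis of $S$, and this basis is permuted by
$g \mapsto \bar{g}$. They satisfy (see \cite{Li})
\begin{equation}
\label{newform}
\begin{gathered}
  a_{g}(2^{\nu}) = a_{g}(2)^{\nu}, \qquad |a_{g}(2)|^{2} = 2^{k-1},\\
  \overline{a_{g}(n)} = \chi(n) a_{g}(n) \quad \text{ for odd } n.
\end{gathered}
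\end{equation}
The Gauss sum of $\chi$ is $2i$, so the formula of Atkin and Li
\cite[Theorem 2.1]{AL} states that
$(-2z)^{-k} g(-1/(4z)) = 2^{k-1} i\, a_{g}(4)^{-1} \bar{g}(z)$.
Equivalently,
\begin{equation}
\label{pseudo}
  Wg = \overline{\omega}_{g}^{\,2}\, \bar{g}, \quad \text{ where }
  \omega_{g} = \frac{a_{g}(2)}{(1+i)^{k-1}}.
\end{equation}
Note that $|\omega_{g}| = 1$, that
$\omega_{\bar{g}} = \chi(k) \overline{\omega}_{g}$, and that
$\omega_{g}^{2} = \chi(k) \lambda_{g}(4)$.

For even $k$ we use three results from \cite{Rouse}. The first is his
Theorem 1, which is \eqref{sharp} when $k/2$ or $n$ is odd. The second is
his Theorem 2: if $F$ is written as a linear combination of newforms $g(z)$
of level dividing $4$ and the associated oldforms $g(2z)$ and $g(4z)$, then
the coefficient of each $g(z)$ is non-negative. The third is a case of his
Lemma 5: if $g$ is a newform of level $1$ and $g'(z) = 2^{k/2} g(2z)$, so
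that $\|g'\| = \|g\|$, then
\begin{equation}
\label{old}
  \langle g, g' \rangle = \frac{\sqrt{2}}{3} \lambda_{g}(2) \|g\|^{2}.
\end{equation}

\section{Preliminary results}
\label{lemmas}

Let $P_{n} \in S^{+}$ be the form with
$\langle f, P_{n} \rangle = a_{f}(n)$ for all $f \in S^{+}$. It is a
multiple of the $n$th Poincar\'e series of the theta group. For
$N = 1, 2$, define $G_{N} \in S^{+}$ by
\begin{equation}
\label{approx}
  F = \sum_{n=1}^{N} r(n) I_{n} P_{n} + G_{N}.
\end{equation}
We will bound $G_{1}$ and $G_{2}$ in terms of
\[
  J = \sum_{n \geq 3} r(n)^{2} I_{n} \quad \text{ and } \quad
  \Lambda = \frac{1}{2} \iint_{D_{0}} \left(v |\theta(z)|^{4}\right)^{k}
  \frac{du \, dv}{v^{2}}.
\]

\begin{lem}
\label{hilbert}
\begin{enumerate}
\item We have $\|P_{1}\|^{2} \leq 1/I_{1}$.
\item If $f_{1}, \ldots, f_{m} \in S$ are pairwise orthogonal and
$a_{f_{j}}(1) = 1$ for all $j$, then
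$\sum_{j} \|f_{j}\|^{-2} \leq 2/I_{1}$. If all of the $f_{j}$ lie in
$S^{+}$, then $\sum_{j} \|f_{j}\|^{-2} \leq 1/I_{1}$.
\item We have $\|G_{1}\|^{2} \leq r(2)^{2} I_{2} + J + \Lambda$ and
$\|G_{2}\|^{2} \leq J + \Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{unfold}, $I_{1} |a_{f}(1)|^{2} \leq \|f\|^{2}$ for
$f \in S^{\pm}$, which proves the first statement. As $S^{+}$ and $S^{-}$
are orthogonal, we also get $I_{1} |a_{f}(1)|^{2} \leq 2 \|f\|^{2}$ for all
$f \in S$. The second statement follows by taking
$f = \sum_{j} \|f_{j}\|^{-2} f_{j}$, for which
$a_{f}(1) = \|f\|^{2} = \sum_{j} \|f_{j}\|^{-2}$.

For $f \in S^{+}$, we apply \eqref{unfold} to
$\langle \theta^{2k}, f \rangle$ and obtain
\[
  \langle G_{N}, f \rangle = \sum_{n > N} r(n) \overline{a_{f}(n)} I_{n}
  + \frac{1}{2} \iint_{D_{0}} \theta^{2k}(z) \overline{f(z)}\, v^{k-2}
  \, du \, dv.
\]
By the Cauchy-Schwarz inequality and \eqref{unfold},
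\[
  |\langle G_{N}, f \rangle|^{2} \leq
  \Big( \sum_{n > N} r(n)^{2} I_{n} + \Lambda \Big) \|f\|^{2}.
\]
Now take $f = G_{N}$.
\end{proof}

\begin{lem}
\label{lower}
If $k \geq 16$, then $\Lambda \leq 0.03 \cdot 1.435^{k}$.
\end{lem}
\begin{proof}
Put $\Phi = v |\theta(z)|^{4}$. By symmetry, $\Lambda$ is the integral of
$\Phi^{k}$ with respect to hyperbolic area over the half of $D_{0}$ with
$u \geq 0$.

The part with $0 \leq u \leq 1/2$ has area $\pi/6 - 1/2 < 0.024$. On it we
have $\sqrt{3}/2 \leq v \leq 1$ and
\[
  \Phi \leq e^{v-1} \Big( \sum_{n \in \Z} e^{-\pi n^{2} v} \Big)^{4}.
\]
The right side is a sum of exponentials, and hence is convex in $v$. Its
values at $v = \sqrt{3}/2$ and $v = 1$ are $1.4346\ldots$ and
$1.3932\ldots$, so $\Phi \leq 1.435$.

The part with $1/2 \leq u \leq 1$ has area $\pi/3 - 1/2 < 0.55$. Here
$\Re q \leq 0$. If $v \geq \sqrt{3}/2$, it follows that
$|\theta(z)| \leq (1 + 4 e^{-\pi \sqrt{3}})^{1/2} + 0.0001$, and so
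$\Phi < 1.04$. If $v < \sqrt{3}/2$, let $v'$ be the imaginary part of
$w' = 1/(1-w)$. Since $\sqrt{1-v^{2}} \leq u \leq 1$, we have
\[
  v' = \frac{v}{(1-u)^{2} + v^{2}} \geq \frac{1 + \sqrt{1-v^{2}}}{2v}
  \geq \frac{\sqrt{3}}{2}.
\]
The transformation law of $\theta$ then gives
\[
  \Phi = v' \Big| \sum_{n \in \Z} e^{\pi i (n + 1/2)^{2} w'} \Big|^{4}
  \leq 16 v' e^{-\pi v'}
  \Big( \sum_{n \geq 0} e^{-\pi n(n+1) v'} \Big)^{4} < 1,
\]
because the upper bound is decreasing for $v' \geq \sqrt{3}/2$ and is less
than $0.93$ at $\sqrt{3}/2$. Altogether,
$\Lambda \leq 0.024 \cdot 1.435^{k} + 0.55 \cdot 1.04^{k}$, and this is at
most $0.03 \cdot 1.435^{k}$ for $k \geq 16$.
\end{proof}

The next lemma is the main estimate. Define $\delta \geq 0$ by
\[
  \|G_{1}\| = 4k \sqrt{I_{1}}\, \delta.
\]

\begin{lem}
\label{norm}
If $k \geq 16$, then $\delta^{2} \leq 70 k^{2} 2^{-k}$ and
$\delta \leq 0.42$. If $k \geq 19$, then $\delta \leq 0.22$. Moreover,
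$\|G_{2}\|^{2} \ll k^{6} 3^{-k} I_{1}$ as $k \to \infty$.
\end{lem}
\begin{proof}
A change of variables shows that $I_{n} \leq n^{1-k} I_{1}$. Since
$r(2) < 8k^{2}$, part 3 of Lemma~\ref{hilbert} gives
\begin{equation}
\label{three}
  \frac{2^{k} \delta^{2}}{k^{2}} \leq 8
  + \frac{2^{k} \Lambda}{16 k^{4} I_{1}} + \frac{2^{k} J}{16 k^{4} I_{1}}.
\end{equation}
When $k = 16$, we have $I_{1} \geq 14!/(2\pi)^{15} - e^{-2\pi} > 0.09$.
Integration by parts shows that replacing $k$ by $k+1$ multiplies $I_{1}$
by at least $(k-1)/(2\pi)$. As $(k-1)(1 + 1/k)^{4} > 2\pi \cdot 2.87$ for
$k \geq 16$, the quantity $2.87^{k}/(16 k^{4} I_{1})$ decreases with $k$,
and so
\begin{equation}
\label{mono}
  \frac{2^{k} \cdot 1.435^{k}}{16 k^{4} I_{1}} \leq
  \frac{1.435^{16}}{16 \cdot 0.09} < 225.
\end{equation}
By Lemma~\ref{lower}, the second term on the right of \eqref{three} is less
than $7$.

Let $A = \theta(i/2)^{4} < 1.3933$. For $n \geq 3$ we have
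$I_{n} \leq e^{-2\pi(n-3)} I_{3}$, and therefore
\[
  J \leq e^{6\pi} I_{3} \Big( \sum_{n \geq 0} r(n) e^{-\pi n} \Big)^{2}
  = e^{6\pi} I_{3} A^{k}.
\]
If $k \geq 19$, we use $I_{3} \leq 3^{1-k} I_{1}$ to bound the third term
of \eqref{three} by
\[
  \frac{3 e^{6\pi} (2A/3)^{k}}{16 k^{4}} \leq
  \frac{3 e^{6\pi} (2A/3)^{19}}{16 \cdot 19^{4}} < 55.
\]
If $16 \leq k \leq 18$, the inequality $v \leq e^{v-1}$ gives
$e^{6\pi} I_{3} \leq 1/(6\pi + 2 - k)$. By \eqref{mono}, the third term is
then at most
\[
  \frac{225 (A/1.435)^{16}}{6\pi + 2 - k} < \frac{141}{6\pi + 2 - k}.
\]
This is less than $50$, and less than $30$ if $k = 16$. Thus
$\delta^{2} \leq 70 k^{2} 2^{-k}$ for all $k \geq 16$, and
$\delta^{2} \leq 45/256$ for $k = 16$. The numerical bounds on $\delta$
follow.

For the last statement, we write
\[
  J = \int_{1}^{\infty} \sum_{n \geq 3} r(n)^{2} e^{-2\pi n v} v^{k-2} \, dv
\]
and split the integral at $\log k$. If $v \geq \log k$, then
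$k e^{-\pi v} \leq 1$, and so
\[
  \sum_{n \geq 3} r(n) e^{-\pi n v} \leq
  (k e^{-\pi v})^{3} \sum_{n \geq 0} r(n) k^{-n}
  \leq k^{3} e^{-3\pi v} (1 + 3/k)^{2k}.
\]
This range contributes $O(k^{6} I_{3}) = O(k^{6} 3^{-k} I_{1})$. The range
$v \leq \log k$ contributes at most $(A \log k)^{k}$. Since
$I_{1} \sim (k-2)!/(2\pi)^{k-1}$, both this and $\Lambda$ are
$O(3^{-k} I_{1})$. Part 3 of Lemma~\ref{hilbert} completes the proof.
\end{proof}

For odd $k$, we now translate \eqref{approx} into a formula for the
coefficients in \eqref{decomp}.

\begin{lem}
\label{formula}
Let $k$ be odd. Then $c_{g} = t_{g} \omega_{g}$ with $t_{g} \in \R$. For
$N = 1, 2$, we have
\[
  t_{g} \|g\|^{2} = \sum_{n=1}^{N} r(n) I_{n} \Re(\omega_{g} a_{g}(n))
  + \gamma_{N,g},
\]
where the $\gamma_{N,g}$ are real and
$\sum_{g} \gamma_{N,g}^{2} \|g\|^{-2} = \|G_{N}\|^{2}$.
\end{lem}
\begin{proof}
Since $F$ has real coefficients, $c_{\bar{g}} = \overline{c}_{g}$. Since
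$WF = F$, \eqref{pseudo} gives
$c_{\bar{g}} = c_{g} \overline{\omega}_{g}^{\,2}$. Hence
$c_{g} \overline{\omega}_{g}$ is real. The projection of $g$ onto $S^{+}$
is $(g + Wg)/2$, and so
\[
  \langle P_{n}, g \rangle
  = \tfrac{1}{2} \big( \overline{a_{g}(n)} + \omega_{g}^{2} a_{g}(n) \big)
  = \omega_{g} \Re(\omega_{g} a_{g}(n)).
\]
Pairing \eqref{approx} with $g$ gives the formula, with
$\gamma_{N,g} = \overline{\omega}_{g} \langle G_{N}, g \rangle$. This number
is real because the other terms are, and the last assertion is Parseval's
identity.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{coeffs}}
\label{mainsec}

We begin with Theorem~\ref{coeffs}, which supplies the odd weight cases of
Theorem~\ref{main}. We write $\omega_{g} = x_{g} + i y_{g}$. Comparing
coefficients of $q$ in \eqref{decomp} gives $\sum_{g} \Re c_{g} = R(1)$, and
hence
\begin{equation}
\label{excess}
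  \sum_{g} |\Re c_{g}| = R(1) + 2 \sum_{g} \max(0, -\Re c_{g}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{coeffs}]
In the first three steps we assume that $k \geq 19$.

{\bf Step 1}: The real parts. By Lemma~\ref{formula} with $N = 1$, and by
completing the square,
\[
  \|g\|^{2} \Re c_{g} = 4k I_{1} x_{g}^{2} + \gamma_{1,g} x_{g}
  \geq -\frac{\gamma_{1,g}^{2}}{16 k I_{1}}.
\]
Therefore \eqref{excess} and Lemma~\ref{norm} give
\[
  \sum_{g} |\Re c_{g}| - R(1) \leq \frac{\|G_{1}\|^{2}}{8k I_{1}}
  = 2k \delta^{2} \leq \frac{140 k^{3}}{2^{k}}.
\]

{\bf Step 2}: The absolute values. By \eqref{approx} and part 1 of
Lemma~\ref{hilbert}, $\|F\| \leq 4k \sqrt{I_{1}} (1 + \delta)$. Part 2 of
that lemma and \eqref{Rone} now give
\[
  \sum_{g} |c_{g}| \leq \|F\| \Big( \sum_{g} \|g\|^{-2} \Big)^{1/2}
  \leq 1.22 \sqrt{2} \cdot 4k < 2 R(1).
\]

{\bf Step 3}: The imaginary parts. Let $H = \sum_{g} y_{g}^{2} c_{g}\, g$.
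Since $y_{\bar{g}}^{2} = y_{g}^{2}$, the form $H$ has real coefficients and
lies in $S^{+}$. Define $\xi \geq 0$ by
\[
  16 k^{2} I_{1} \xi^{2} = \langle H, F \rangle
  = \sum_{g} t_{g}^{2} y_{g}^{2} \|g\|^{2}.
\]
As $y_{g}^{4} \leq y_{g}^{2}$, we have $\|H\| \leq 4k \sqrt{I_{1}}\, \xi$.
As $\Im c_{g} = t_{g} y_{g}$, the Cauchy-Schwarz inequality and
Lemma~\ref{hilbert} give
\begin{equation}
\label{imag}
  \sum_{g} |\Im c_{g}| \leq 4k \sqrt{2}\, \xi.
\end{equation}

The first coefficient of $H$ can be computed exactly. We have
$4 x_{g} y_{g}^{2} = \Re(\omega_{g} - \omega_{g}^{3})$, and so
\[
  4 a_{H}(1) = 4 \sum_{g} t_{g} x_{g} y_{g}^{2}
  = \Re \sum_{g} c_{g} (1 - \omega_{g}^{2})
  = R(1) - \chi(k) 2^{1-k} R(4).
\]
By \eqref{smallr}, $0 < r(4) \leq (4k)^{4}/24$. By \eqref{rhoodd},
\[
  0 < \rho(4) \leq 1.01 \pi \frac{(4\pi)^{k-1}}{(k-1)!}
  < 1.01 \pi e^{4\pi} < 10^{6} < \frac{(4k)^{4}}{24}.
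\]
Thus $2^{1-k} |R(4)| \leq 2^{1-k} (4k)^{4}/24 \leq 0.07 \cdot 4k$, and
$a_{H}(1) \leq 1.07 k$. Now \eqref{approx} yields
\[
  16 k^{2} I_{1} \xi^{2} = 4k I_{1} a_{H}(1) + \langle H, G_{1} \rangle
  \leq 4.28 k^{2} I_{1} + 16 k^{2} I_{1} \xi \delta.
\]
Hence $\xi^{2} \leq 0.2675 + 0.22 \xi$, which forces $\xi < 0.64$. By
\eqref{imag} and \eqref{Rone},
$\sum_{g} |\Im c_{g}| < 0.91 \cdot 4k < R(1)$.

{\bf Step 4}: The weights $k \leq 17$. Here we compute the $c_{g}$. The
numbers $a_{g}(2)$ are the eigenvalues on $S$ of the operator
$U(2) : \sum a(n) q^{n} \mapsto \sum a(2n) q^{n}$. Put
$\alpha = \theta^{2}(z)$ and $\beta = \theta^{2}(z + 1/2)$. The forms
$\alpha^{j} \beta^{k-j}$, for odd $j$ with $1 \leq j \leq k$, are a basis of
$M_{k}(\Gamma_{0}(4), \chi)$. Identify $\alpha^{j} \beta^{k-j}$ with the
monomial $X^{j}$. The duplication formulas
\[
  \alpha(2z) = \tfrac{1}{2} (\alpha(z) + \beta(z)), \qquad
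  \beta(2z)^{2} = \alpha(z) \beta(z)
\]
show that $U(2)$ sends $X^{j}$ to the Chebyshev polynomial
$T_{|2j-k|}(X)$, where $T_{l}(\cos \phi) = \cos l\phi$. After removing the
Eisenstein eigenvalues $1$ and $2^{k-1}$, we find that the numbers
$b = 2 \Re a_{g}(2)$, one for each set $\{g, \bar{g}\}$, are the roots of
the following polynomials $Q_{k}$:
\begin{gather*}
  Q_{5} = b + 8, \qquad Q_{7} = b - 4, \qquad Q_{9} = (b+20)(b-32),\\
  Q_{11} = b^{2} + 12 b - 1984, \qquad
  Q_{13} = (b + 128)(b^{2} - 108 b - 1600),\\
  Q_{15} = b^{3} + 92 b^{2} - 44224 b - 2969600,\\
  Q_{17} = (b - 512)(b^{3} + 164 b^{2} - 102976 b + 3665920).
\end{gather*}
For each root $b$, choose a corresponding $g$, and let $m(b)$ be the sum of
$\Re c_{h}$ over $h \in \{g, \bar{g}\}$. In each case $x_{g} \neq 0$. Since
$c_{g} = t_{g} \omega_{g}$, we have
\[
  R(2^{\nu}) = \sum_{b} m(b) \frac{\Re(\omega_{g} a_{g}(2)^{\nu})}{x_{g}},
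  \qquad
  \sum_{g} |\Im c_{g}| = \sum_{b} \left| m(b) \frac{y_{g}}{x_{g}} \right|.
\]
For $0 \leq \nu < \deg Q_{k}$, the values $R(2^{\nu})$ are given by
\eqref{rhoodd} and \eqref{smallr}. The resulting linear systems for the
$m(b)$ are non-singular, and their solutions are listed in Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{r|r|l|r}
$k$ & $R(1)$ & $m(b)$, in order of increasing $b$ & $\sum |\Im c_{g}|$\\
\hline
$5$ & $6.40$ & $6.40$ & $0.0$\\
$7$ & $23.87$ & $23.87$ & $6.2$\\
$9$ & $35.26$ & $13.60,\ 21.66$ & $17.0$\\
$11$ & $43.92$ & $9.67,\ 34.25$ & $39.0$\\
$13$ & $51.99$ & $19.42,\ 1.39,\ 31.18$ & $24.0$\\
$15$ & $60.00$ & $4.50,\ 31.62,\ 23.88$ & $47.5$\\
$17$ & $68.00$ & $33.16,\ -0.155,\ 5.36,\ 29.64$ & $35.2$
\end{tabular}
\medskip
\caption{The small odd weights (entries are rounded).}
\label{tab}
\end{table}

We see that every $\Re c_{g}$ is positive when $k \leq 15$, and that
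$\sum |\Re c_{g}| < R(1) + 0.32$ when $k = 17$. The first two inequalities
of the theorem follow. The third follows from the table and
$|c_{g}| \leq |\Re c_{g}| + |\Im c_{g}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $n = 2^{\nu} m$ with $m$ odd, so that $d(n) = (\nu + 1) d(m)$.

{\bf Case 1}: $k$ is odd. We have
\[
  R(n) n^{-\frac{k-1}{2}} = \sum_{g} \Re(c_{g} \lambda_{g}(n)).
\]
By \eqref{newform}, $\lambda_{g}(n)$ is real if $n \equiv 1 \pmod{4}$ and
purely imaginary if $n \equiv 3 \pmod{4}$. If $n$ is even, then
$|\lambda_{g}(n)| \leq d(m) \leq d(n)/2$. Hence
\begin{equation}
\label{cases}
  \frac{|R(n)|}{d(n) n^{\frac{k-1}{2}}} \leq \begin{cases}
  \sum_{g} |\Re c_{g}| & \text{ if } n \equiv 1 \pmod{4},\\
  \sum_{g} |\Im c_{g}| & \text{ if } n \equiv 3 \pmod{4},\\
  \frac{1}{2} \sum_{g} |c_{g}| & \text{ if $n$ is even.}
  \end{cases}
\end{equation}
Parts 2 and 3 for odd $k$ now follow from Theorem~\ref{coeffs} and
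\eqref{excess}.

It remains to prove part 1. By Rouse's theorem we may assume that
$4 \mid k$ and $\nu \geq 1$. Define
\[
  f^{*}(z) = -f(z + 1/2) = \sum_{j \geq 1} (-1)^{j-1} a_{f}(j) q^{j}.
\]
Translation by $1/2$ normalizes $\Gamma_{0}(4)$, so $f \mapsto f^{*}$ is a
unitary involution of $S$. We have
\[
  \left[ \begin{matrix} 1 & 1/2 \\ 0 & 1 \end{matrix} \right]
  \left[ \begin{matrix} 0 & -1 \\ 4 & 0 \end{matrix} \right]
  \left[ \begin{matrix} 1 & -1/2 \\ 0 & 1 \end{matrix} \right]
  = 2 \left[ \begin{matrix} 1 & -1 \\ 2 & -1 \end{matrix} \right],
\]
and the last matrix represents the non-trivial coset of $\Gamma_{0}(4)$ in
$\Gamma_{0}(2)$. Since $4 \mid k$, it follows that the involution carries
$S^{+}$ onto $S_{k}(\Gamma_{0}(2))$. We may therefore write
\begin{equation}
\label{level2}
  F^{*} = \sum_{g} (c_{g} g + e_{g} g') + \sum_{h} c_{h} h,
\end{equation}
where $g$ and $h$ run over the newforms of levels $1$ and $2$ respectively,
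and $g'(z) = 2^{k/2} g(2z)$. The forms $F$ and $F^{*}$ have the same
coefficients of odd index, and distinct newforms have linearly independent
sequences of such coefficients. Hence the $c_{g}$ and $c_{h}$ are the
coefficients in Rouse's positivity theorem. They are non-negative, and their
sum is $R(1)$. For a newform $h$ of level $2$ we have
$|\lambda_{h}(2^{\nu})| = 2^{-\nu/2}$, and so
\begin{equation}
\label{newtwo}
  |\lambda_{h}(n)| \leq 2^{-\nu/2} d(m) \leq \frac{d(n)}{2 \sqrt{2}}.
\end{equation}
For a newform $g$ of level $1$, write $\lambda_{g}(2) = 2 \cos \phi$ and
\[
  \ell_{j} = \lambda_{g}(2^{j}) = \frac{\sin (j+1)\phi}{\sin \phi},
  \qquad \ell_{-1} = 0.
\]

{\bf Case 2}: $k = 8$ or $k = 12$. When $k = 8$ there are no cusp forms of
level $1$, and \eqref{sharp} follows from \eqref{level2} and
\eqref{newtwo}. When $k = 12$, take $g = \sum \tau(j) q^{j}$. From
$\tau(2) = -24$ we get $|\ell_{j}| \leq 1/|\sin \phi| < 1.04$. By
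\eqref{ram},
\[
  \frac{|R(n)|}{R(1) n^{11/2}}
  \leq 1.04 \left(1 + \frac{512}{259 \cdot 2^{11/2}}\right) d(m)
  < 2 d(m) \leq d(n).
\]

{\bf Case 3}: $4 \mid k$ and $k \geq 16$. For $g$ of level $1$, put
$\eta_{g} = \langle F^{*}, g' \rangle / \|g\|^{2}$. Forms belonging to
different newforms are orthogonal, so \eqref{old} gives
\begin{equation}
\label{eta}
  \eta_{g} = e_{g} + \frac{\sqrt{2}}{3} \ell_{1} c_{g}.
\end{equation}
On the other hand, $(g')^{*} = -g'$, so $g'$ lies in $S^{+}$. Its first
coefficient is zero, and hence it is orthogonal to $P_{1}$. Thus
$\eta_{g} = -\langle G_{1}, g' \rangle / \|g'\|^{2}$, and Bessel's
inequality gives $\sum_{g} |\eta_{g}|^{2} \|g\|^{2} \leq \|G_{1}\|^{2}$.
Applying part 2 of Lemma~\ref{hilbert} to the forms $g^{*} \in S^{+}$, we
conclude that
\begin{equation}
\label{etasum}
  \sum_{g} |\eta_{g}| \leq \frac{\|G_{1}\|}{\sqrt{I_{1}}} = 4k \delta.
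\end{equation}

By \eqref{eta}, the $n$th coefficient of $c_{g} g + e_{g} g'$, divided by
$n^{\frac{k-1}{2}}$, is $\lambda_{g}(m)$ times
\[
  c_{g} \ell_{\nu} + \sqrt{2}\, e_{g} \ell_{\nu-1}
  = c_{g} \left( \ell_{\nu} - \tfrac{2}{3} \ell_{1} \ell_{\nu-1} \right)
  + \sqrt{2}\, \eta_{g} \ell_{\nu-1}.
\]
We have $\ell_{1} \ell_{\nu-1} = \ell_{\nu} + \ell_{\nu-2}$,
$\ell_{\nu} - \ell_{\nu-2} = 2 \cos \nu\phi$, and $|\ell_{j}| \leq j+1$.
Therefore
\[
  \left| \ell_{\nu} - \tfrac{2}{3} \ell_{1} \ell_{\nu-1} \right|
  = \frac{|2 \cos \nu\phi - \ell_{\nu-2}|}{3} \leq \frac{\nu+1}{3}.
\]
This is the cancellation mentioned in the introduction. Combining it with
\eqref{newtwo}, \eqref{etasum} and Lemma~\ref{norm}, we get
\begin{align*}
  \frac{|R(n)|}{d(n) n^{\frac{k-1}{2}}}
  &\leq \frac{1}{3} \sum_{g} c_{g} + \frac{1}{2\sqrt{2}} \sum_{h} c_{h}
  + \sqrt{2} \sum_{g} |\eta_{g}|\\
  &\leq 4k \left( \frac{1}{2\sqrt{2}} + 0.42 \sqrt{2} \right)
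  < 0.95 \cdot 4k.
\end{align*}
By \eqref{Rone}, this is less than $R(1)$.
\end{proof}

\section{Proof of Theorem~\ref{window} and Theorem~\ref{baker}}
\label{largesec}

In this section $k$ is odd and large, and $g$ is a newform in $S$. By the
Rankin-Selberg formula, $\|g\|^{2}$ is an absolute constant times
\[
  \frac{(k-1)!}{(2\pi)^{k}} \operatorname*{Res}_{s=1}
  \sum_{n \geq 1} \frac{|\lambda_{g}(n)|^{2}}{n^{s}}.
\]
The residue is $O_{\epsilon}(k^{\epsilon})$, by the convexity bound for the
adjoint square $L$-function (see \cite[Chapter 5]{IK}). We only need the
consequence
\begin{equation}
\label{gnorm}
  \|g\|^{2} \ll k^{2} I_{1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{window}]
Write $a_{g}(2) = X + iY$ and $M = X^{2} + Y^{2} = 2^{k-1}$. We apply
Lemma~\ref{formula} with $N = 2$. By Lemma~\ref{norm} and \eqref{gnorm},
\[
  |\gamma_{2,g}| \leq \|G_{2}\| \, \|g\| \ll k^{4} 3^{-k/2} I_{1}.
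\]
Also, $I_{1} - M I_{2} = \int_{1}^{2} e^{-2\pi v} v^{k-2} \, dv
\ll 3^{-k} I_{1}$. It follows that
\begin{equation}
\label{twoterm}
  \frac{t_{g} \|g\|^{2}}{4k I_{1}} = x_{g}
  + \frac{2k-1}{M} \Re(\omega_{g} a_{g}(2)) + O(k^{3} 3^{-k/2}).
\end{equation}
Put $\varepsilon = k^{3} (2/3)^{k/2}$.

If $k \equiv 1 \pmod{4}$, then $\omega_{g} = \pm a_{g}(2)/\sqrt{M}$.
Multiply \eqref{twoterm} by $M x_{g}$, and use
$\Re(a_{g}(2)^{2}) = 2X^{2} - M$. This shows that
$\Re c_{g} = t_{g} x_{g}$ has the same sign as
\[
  X \left( \big(1 + O(k 2^{-k/2})\big) X - (2k-1) + O(\varepsilon) \right).
\]
For large $k$, the second factor is negative if $X \leq 2k-2$ and positive
if $X \geq 2k$. This proves part 1.

If $k \equiv 3 \pmod{4}$, then $\omega_{g} = \pm i a_{g}(2)/\sqrt{M}$. Hence
$x_{g} = \mp Y/\sqrt{M}$ and $\Re(\omega_{g} a_{g}(2)) = 2 X x_{g}$. For
large $k$, Lemma~\ref{formula} gives
\begin{align*}
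  \|g\|^{2} \Re c_{g}
  &= \left(4k I_{1} + 2 r(2) I_{2} X\right) x_{g}^{2} + \gamma_{2,g} x_{g}\\
  &\geq 2k I_{1} x_{g}^{2} + \gamma_{2,g} x_{g}
  \geq -\frac{\gamma_{2,g}^{2}}{8k I_{1}}.
\end{align*}
If $\Re c_{g} < 0$, then
$|x_{g}| < |\gamma_{2,g}|/(2k I_{1}) \ll k^{3} 3^{-k/2}$, and so
$|Y| \ll \varepsilon$. Finally, \eqref{excess} and Lemma~\ref{norm} give
\[
  \sum_{g} |\Re c_{g}| - R(1) \leq \frac{\|G_{2}\|^{2}}{4k I_{1}}
  \ll k^{5} 3^{-k},
\]
and $C_{k} \leq \sum_{g} |\Re c_{g}|$ by \eqref{cases} and
Theorem~\ref{coeffs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{baker}]
By decreasing $c$, we may assume that $k$ is large. Since
$k \equiv 1 \pmod{4}$, the space $S$ contains the CM newform
\[
  g = \frac{1}{4} \sum_{\mu \in \Z[i]} \mu^{k-1} q^{|\mu|^{2}}.
\]
It has $\omega_{g} = 1$, so \eqref{gnorm} and \eqref{twoterm} show that
$c_{g} = t_{g} \gg 1/k$.

Suppose that \eqref{sharp} fails for $n$. Then $n \equiv 1 \pmod{4}$ by
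Theorem~\ref{main}. Using Deligne's bound for every newform other than $g$,
we obtain from Theorem~\ref{coeffs} that
\[
  R(1) < R(1) + \frac{140 k^{3}}{2^{k}}
  - c_{g} \left(1 - \frac{|\lambda_{g}(n)|}{d(n)}\right).
\]
Let $p$ be a prime factor of $n$, and let $p^{j}$ exactly divide $n$. By
multiplicativity,
\begin{equation}
\label{near}
  1 - \frac{|\lambda_{g}(p^{j})|}{j+1}
  \leq 1 - \frac{|\lambda_{g}(n)|}{d(n)} \ll k^{4} 2^{-k}.
\end{equation}
If $p \equiv 3 \pmod{4}$, then $|\lambda_{g}(p^{j})| \leq 1$, contrary to
\eqref{near}. Thus $p = \mu \bar{\mu}$ splits in $\Z[i]$. Put
$(\mu/|\mu|)^{k-1} = e^{i\phi}$, so that
$\lambda_{g}(p^{j}) = \sum_{l=0}^{j} e^{i(j-2l)\phi}$. Grouping consecutive
terms in pairs shows that the left side of \eqref{near} is at least
$\frac{2}{3}(1 - |\cos \phi|)$. Hence
\[
  \left| (\mu/\bar{\mu})^{k-1} - 1 \right| = 2 |\sin \phi|
  \ll k^{2} 2^{-k/2}.
\]
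The number $\mu/\bar{\mu} \in \Q(i)$ is not a root of unity, and its
logarithmic height is $\frac{1}{2} \log p$. The theorem of Baker and
W\"ustholz \cite{BW}, applied to linear forms in $\log(\mu/\bar{\mu})$ and
$\log(-1)$, gives
\[
  \left| (\mu/\bar{\mu})^{k-1} - 1 \right| \geq \exp(-C \log p \log k)
\]
with an absolute constant $C$. Therefore $\log p \gg k/\log k$.
\end{proof}

\section{Final remarks}
\label{finalsec}

For odd $k$ we have proved that
\[
  R_{2k}(1) \leq C_{k} \leq \sum_{g} |\Re c_{g}|
  \leq R_{2k}(1) + \frac{140 k^{3}}{2^{k}}.
\]
This does not determine $C_{k}$ exactly when $k \geq 17$. The exact value
follows from the independence of newforms that was suggested in the
introduction of \cite{Rouse}. Choose one form from each set
$\{g, \bar{g}\}$, say $g_{1}, \ldots, g_{l}$, and assume that the vectors
$(\lambda_{g_{1}}(p), \ldots, \lambda_{g_{l}}(p))$, for primes
$p \equiv 1 \pmod{4}$, are dense in $[-2,2]^{l}$. For these primes,
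\[
  R_{2k}(p) p^{-\frac{k-1}{2}} = \sum_{g} \lambda_{g}(p) \Re c_{g}.
\]
Letting the vectors approach a suitable corner of the cube gives
$C_{k} = \sum_{g} |\Re c_{g}|$. Under this hypothesis, Table~\ref{tab} shows
that $C_{17} - R_{34}(1) \approx 0.31$, so that the range $k \leq 15$ in
part 2 of Theorem~\ref{main} cannot be extended to $k = 17$.

Since there are fewer than $k/2$ newforms in weight $k$, and the intervals
in Theorem~\ref{window} are exponentially short, we expect that
$C_{k} = R_{2k}(1)$ for all but finitely many $k$. We have not proved this.
By Theorem~\ref{window}, it would follow from a lower bound
$|\Re \omega_{g}| \geq \kappa^{k}$, valid for all newforms of large odd
weight $k$, with any fixed $\kappa > 1/\sqrt{2}$.

\end{document}
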